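\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\optp}{\mathrm{opt}_{\mathrm{path}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amax}{a_{\max}}

\begin{document}
\title{A $(1+2/e+\eps)$-Approximation\\ for Multi-Path TSP and Ordered TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A $(1+2/e+\eps)$-Approximation for Multi-Path TSP}
\institute{}
\maketitle

\begin{abstract}
Multi-Path TSP asks for paths between $k$ prescribed pairs of points of a metric that
together visit all points and have minimum total length. For unbounded $k$, the best
known ratio was $1.8833$, due to Alimi and Ruderer [arXiv 2026], who also obtained
$1.7910$ for the special case Ordered TSP. We give a deterministic
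$(1+\frac2e+\eps)$-approximation for both problems, where $1+\frac2e<1.7358$. For
multiple-depot TSP, the same algorithm has ratio $1+\ln2+\eps$, improving the ratio
$1+1/\sqrt2$ of Zhao, Liu and Xiao [arXiv 2026].

Earlier algorithms sample trees from a linear program and must then pay for their
branches. We show how to sample only paths and cycles. Our \emph{decomposition theorem}
splits any path, at an arbitrarily small loss, into a path and cycles that belong to a
class over which we can optimize exactly by dynamic programming.

We also prove two lower bounds. The relaxation with one variable for every path has
integrality gap greater than $1.587$, so the ratio $\frac32$ cannot be reached relative
to it or to the earlier relaxations. Moreover, Multi-Path TSP has no polynomial-time
approximation with a constant ratio below $1+\frac1e$ unless
$\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{abstract}

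\section{Introduction}\label{sec:intro}

An instance of \emph{Multi-Path TSP} consists of a finite metric $(V,c)$, with zero
distances allowed, and pairs $(s_1,t_1),\dots,(s_k,t_k)$ of \emph{terminals}. A solution
has one $s_i$--$t_i$ path for each $i$, and every vertex must lie on one of these paths.
The goal is to minimize their total cost. Two special cases have been studied in their
own right. In \emph{Ordered TSP}, a tour has to pass through given vertices
$d_1,\dots,d_k$ in this cyclic order, which corresponds to the pairs $(d_i,d_{i+1})$ with
$d_{k+1}=d_1$. In \emph{multiple-depot TSP}, $s_i=t_i$ for all $i$.

For constant $k$, Multi-Path TSP can be approximated as well as TSP, up to an arbitrarily
small loss~\cite{TV,TVZ}. When $k$ is part of the input, the known ratios are well above
the ratio $\frac32$ of Christofides and Serdyukov~\cite{Christofides,Serdyukov}.
B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS} obtained $1+2e^{-1/2}\approx2.213$.
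They and Armbruster, Mnich and N\"agele~\cite{AMN} gave the ratio
$\frac32+\frac1e\approx1.868$ for Ordered TSP. After progress on graphic
metrics~\cite{ADMPV,DLPV}, Alimi and Ruderer~\cite{AR} reached
$\frac{5e-2}{3e-2}\approx1.8833$ for Multi-Path TSP and $1+\frac{e}{2(e-1)}\approx1.7910$
for Ordered TSP. For multiple depots, the best ratio was $1+1/\sqrt2\approx1.7071$, by
Zhao, Liu and Xiao~\cite{ZLX}.

\subsection{Our results}

We improve the last three ratios with one algorithm. We write $\OPT$ for the optimum cost
and $\optp\le\OPT$ for the value of the \emph{path relaxation}, which has a variable for
every $s_i$--$t_i$ path (Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:mp}
For every fixed $\eps>0$, a solution to Multi-Path TSP of cost at most
$(1+\frac2e+\eps)\,\optp$ can be computed in deterministic polynomial time. In particular,
Multi-Path TSP and Ordered TSP can be approximated within $1.7358$.
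\end{theorem}

\begin{theorem}\label{thm:md}
For every fixed $\eps>0$, multiple-depot TSP has a deterministic polynomial-time
$(1+\ln2+\eps)$-approximation. In particular, it can be approximated within $1.6932$.
\end{theorem}

The natural target for Multi-Path TSP is $\frac32$. We show that it cannot be reached by
comparison with the path relaxation.

\begin{theorem}\label{thm:gap}
The integrality gap of the path relaxation is at least
$1+\frac2e-\frac23e^{-3/2}>1.587$.
\end{theorem}

\noindent The relaxations used in~\cite{AR,BFMS} have value at most $\optp$, so the bound
applies to them as well. Our last result shows that half of the term $\frac2e$ in
Theorem~\ref{thm:mp} is necessary for every efficient algorithm. To our knowledge, only
the hardness inherited from metric TSP was known before.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm approximates
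Multi-Path TSP within a constant smaller than $1+\frac1e$.
\end{theorem}

We do not determine the best ratio between $1+\frac1e$ and $1+\frac2e$, and a
$\frac32$-approximation relative to $\OPT$ remains possible. Theorem~\ref{thm:mp} does not
improve the upper bounds of~\cite{AR} on the integrality gap of their weaker relaxation.
Also, the exponent of our running time is doubly exponential in $1/\eps^2$.

\subsection{Overview of the techniques}

Suppose that we could solve the path relaxation. Sampling one path for each pair would
cost $\optp$ in expectation and miss each vertex with probability at most $\frac1e$.
Attaching every missed vertex by two copies of its edge in a cheapest terminal-rooted
forest would then give the ratio $1+\frac2e$. However, the path relaxation is APX-hard to
solve, since for $k=1$ it is Path TSP. The algorithms of~\cite{AR,AMN,BFMS} use a weaker
relaxation, whose solutions decompose into trees. They lose more than $1+\frac2e$ because
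these trees have branches.

\paragraph{Cycles in place of branches.} We allow the relaxation to use cycles as well as
paths. A cycle needs no parity correction. It belongs to no pair, so cycles can be sampled
independently of everything else. To ensure connectivity, we order the vertices as Prim's
algorithm does and give a cycle no credit for its first vertex in this order.

\paragraph{Thin paths.} The gain from cycles is that a complicated path can be cut into
simple pieces. We call a path \emph{thin} if the metric can be swept by a growing set,
described at each moment by constantly many balls, that meets the path in constantly many
subpaths and absorbs constantly many of its vertices per step. Dynamic programming
optimizes over thin paths exactly, so the relaxation with thin paths and cycles can be
solved in polynomial time.

\paragraph{The decomposition.} Theorem~\ref{thm:decomp} shows that this relaxation costs
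little more than $\optp$. Give each vertex the cost of its forest edge as a weight.
Whenever a subpath is much heavier than both the distance between its ends and its heaviest
vertex, we cut off a minimal such subpath and close it to a cycle. After discarding a
little weight, each resulting piece splits into constantly many classes, within which
vertices far apart along the piece are far apart in the metric. This lets us find sweeps
that cross the piece only a few times, and constantly many refinements make the piece thin.

\paragraph{What is borrowed and what is new.} Sampling paths and doubling a forest is the
approach of~\cite{ADMPV,AR}; the doubling lemma of~\cite{AR} gives $1+\frac2e$ when the
sampled trees have no branches. Sampling at a reduced rate appears in~\cite{BFMS}, and
$1+\ln2$ is the constant of Zelikovsky's relative greedy algorithm~\cite{Zel}. Our
decomposition plays the role of those of Borchers and Du for Steiner trees~\cite{BD} and
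of Traub and Zenklusen for tree augmentation~\cite{TZ}. Cutting off minimal subpaths
resembles Klein's strip decomposition~\cite{Klein}, and the partition into classes adapts
the coding idea of Jones~\cite{Jones}. Dynamic programming over cuts with few edges goes
back to Blum et al.~\cite{Blum}, and the repeated refinement follows Traub, Vygen and
Zenklusen~\cite{TVZ}; see Li~\cite{Li} for a prize-collecting version. The recursions
of~\cite{Li,TVZ} end in calls to an approximation algorithm for (prize-collecting) TSP and
inherit its ratio. The new point here is that no such call is needed once cycles are cut
off. Our lower bounds use random sparse graphs to force prescribed routes, as in the work
of Andrews~\cite{Andrews}.

\section{Preliminaries}\label{sec:prelim}

Costs are rational, and $n=|V|$. After making colocated copies, the $2k$ terminals are
distinct. They form the set $T$, and $N=V\setminus T$. Let $\Delta=\sum_ic(s_i,t_i)$. For a
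function $a$ on vertices or edges, $a(X)$ is its sum over $X$. The edges with exactly one
end in $S\subseteq V$ form the cut $\delta(S)$.

Paths are simple. For a path $P$, let $P^\circ$ be its set of inner vertices, $P(p,q)$ the
set of vertices strictly between $p$ and $q$ on $P$, and $P[S]$ the subgraph induced by its
vertices in $S$. A \emph{shortcut} of $P$ is obtained by omitting inner vertices. It has
the same ends as $P$ and costs no more.

\paragraph{The path relaxation.} Let $\Pc_i$ be the set of $s_i$--$t_i$ paths $P$ with
$P^\circ\subseteq N$. With $P$ ranging over $\bigcup_i\Pc_i$, define
\[
 \optp=\min\Bigl\{\sum_Pc(P)z_P:\ \sum_{P\in\Pc_i}z_P=1\ (i\in[k]),\
 \sum_{P\ni v}z_P=1\ (v\in N),\ z\ge0\Bigr\}.
\]
By shortcutting, $\optp\le\OPT$, and the value is unchanged if the constraints for $v\in N$
are relaxed to $\sum_{P\ni v}z_P\ge1$.

\paragraph{Ages and weights.} List the terminals in any order, and then repeatedly append
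an unlisted vertex $v$ that is closest to the listed ones. The \emph{weight} $a_v$ is this
distance, and the \emph{parent} of $v$ is a listed vertex that attains it. Terminals have
weight $0$. A vertex is \emph{older} than all vertices listed after it. We write $\amax(X)$
for the largest weight in $X$, with $\amax(\emptyset)=0$.

\begin{lemma}\label{lem:weight}
Every $P\in\Pc_i$ satisfies $a(P^\circ)\le c(P)$. Hence $a(N)\le\optp$.
\end{lemma}

\begin{proof}
Fix $t\ge0$, and let $v_1,\dots,v_j$ be the vertices of $P$ of weight greater than $t$.
Cutting the list just before each of them gives $j+1$ blocks. Every block meets $P$, since
the first one contains $s_i$. An edge between two blocks joins a vertex older than some
$v_h$ to one that is not, so it costs at least $a_{v_h}>t$. Thus $P$ has at least $j$ edges
of cost greater than $t$. Integrating over $t$ proves the first claim. The second follows
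from $a(N)=\sum_Pz_P\,a(P^\circ)$.\qed
\end{proof}

\paragraph{Trunks and loops.} A \emph{trunk} for pair $i$ is an $s_i$--$t_i$ path, and it
\emph{covers} all its vertices. A \emph{loop} is the closed walk formed by a path with at
least two vertices and an additional edge between its ends. A loop \emph{covers} all its
vertices except the oldest one.

\begin{lemma}\label{lem:completion}
Suppose we are given one trunk for every pair and a family of loops, of total cost $C$. Let
$U\subseteq N$ be the set of vertices that none of them covers. Then we can compute a
solution of cost at most $C+2a(U)$ in polynomial time.
\end{lemma}

\begin{proof}
Let $F$ consist of the edges of the loops and two copies of the edge from each $v\in U$ to
its parent. All degrees in $(V,F)$ are even. The oldest vertex of a component of $(V,F)$ is
not in $U$ and is not covered by a loop, so it lies on a trunk. Insert an Euler tour of the
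component into this trunk, and shortcut the resulting walks.\qed
\end{proof}

\section{Decomposing a path into thin pieces}\label{sec:decomp}

A \emph{ball} is a set $\{v\in V:c(u,v)\le r\}$ with $u\in V$ and $r\ge0$. For an integer
$H\ge1$, let $\Sc_H$ be the family of sets that can be formed from at most $H$ balls by
unions, intersections and complements. There are at most $n^2$ balls, so
$|\Sc_H|\le2^{2^H}n^{2H}$, and $\Sc_H$ can be listed in polynomial time for fixed $H$.

\begin{definition}
A path $P$ is \emph{$H$-thin} if there is a chain
$\emptyset=S_0\subset S_1\subset\dots\subset S_m=V$ of sets in $\Sc_H$ such that, for every
$j\in[m]$, the path has at most $H$ vertices in $S_j\setminus S_{j-1}$ and $P[S_j]$ has at
most $H$ components. A loop is $H$-thin if it is formed from an $H$-thin path.
\end{definition}

\begin{theorem}[Decomposition]\label{thm:decomp}
For every $\eta>0$ there is an integer $H$, depending only on $\eta$, with the following
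property. For every $P\in\Pc_i$ there are an $H$-thin trunk for pair $i$ and a family of
$H$-thin loops, of total cost at most $(1+\eta)c(P)$, such that the vertices of $P^\circ$
covered by none of them have weight at most $\eta\,c(P)$.
\end{theorem}

The proof has three steps. It uses the integer constants
\[
 \Lambda=\lceil6/\eta\rceil,\qquad L=2(\Lambda+1),\qquad M=4L\Lambda,\qquad K=4^M+2 .
\]

\paragraph{Cutting off loops.} Two vertices $p,q$ of a path $P$ form a \emph{slack pair} if
\[
 a(P(p,q))>\Lambda\bigl(c(p,q)+\amax(P(p,q))\bigr).
\]
A path is \emph{taut} if no two of its inner vertices form a slack pair.

\begin{lemma}\label{lem:cut}
For every path $P$ there are taut paths $P_0,\dots,P_m$ such that $P_0$ has the same ends
as $P$, the sets $P_j^\circ$ partition $P^\circ$, and the edges $f_j$ joining the ends of
$P_j$ satisfy
\[
 \sum_{j=0}^mc(P_j)=c(P)+\sum_{j=1}^mc(f_j),\qquad
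 \sum_{j=1}^m\bigl(c(f_j)+\amax(P_j^\circ)\bigr)\le\frac{a(P^\circ)}\Lambda .
\]
\end{lemma}

\begin{proof}
While the current path has a slack pair, choose one whose subpath is inclusion-wise
minimal. Let this subpath be the next $P_j$, and replace it in the current path by $f_j$.
By minimality, $P_j$ is taut. Each step removes at least one vertex, and the final path
$P_0$ is taut. The equation follows by summing the changes in cost. Slackness gives
$c(f_j)+\amax(P_j^\circ)<a(P_j^\circ)/\Lambda$, and the sets $P_j^\circ$ are disjoint,
which proves the inequality.\qed
\end{proof}

\paragraph{Forming classes.} A taut path can still return close to itself after passing a
heavy vertex. We next put the vertices on the two sides of such a vertex into different
classes. Call a path $P$ \emph{regular} if there are a function
$\theta:V(P)\to\mathbb R$, nondecreasing along $P$, and a partition of $V(P)$ into at most
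$K$ \emph{classes} such that
\begin{equation}\label{eq:regular}
 a(P(p,q))\;\le\;\theta(q)-\theta(p)\;\le\;L\,c(p,q)
\end{equation}
whenever $p$ precedes $q$ on $P$ and both are in the same class.

\begin{lemma}\label{lem:classes}
Every taut path $P$ has a regular shortcut that omits weight at most $a(P^\circ)/\Lambda$.
\end{lemma}

\begin{proof}
Divide $[0,a(P^\circ)]$ into consecutive intervals of lengths $a_v$, $v\in P^\circ$, in the
order of $P$. Let $\theta(v)$ be the midpoint of the interval of $v$. The two ends of $P$
get the values $0$ and $a(P^\circ)$ and form two singleton classes. The first inequality
in~\eqref{eq:regular} then holds for every shortcut of $P$.

Let $p$ precede $q$ in $P^\circ$, and let $u$ be a heaviest vertex of $P(p,q)\cup\{p,q\}$.
Since $P$ is taut,
\begin{equation}\label{eq:max}
 \theta(q)-\theta(p)\le a(P(p,q))+a_u\le(\Lambda+1)\bigl(c(p,q)+a_u\bigr)
 \le L\max\{c(p,q),a_u\}.
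\end{equation}

For $u\in P^\circ$, let $J_u=\{v\in P^\circ:|\theta(v)-\theta(u)|\le La_u\}$. At least half
of the interval of each $v\in J_u$ lies within distance $La_u$ of $\theta(u)$, so
$a(J_u)\le4La_u$. Omit every vertex that lies in $J_u$ for more than $M$ vertices $u$. The
omitted weight is at most $\sum_ua(J_u)/M\le a(P^\circ)/\Lambda$.

Restricted to the remaining vertices, the sets $J_u$, $u\in P^\circ$, are intervals of a
linear order, and no vertex lies in more than $M$ of them. We can therefore color them
with $M$ colors so that intervals of equal color are disjoint. For a remaining inner vertex
$v$ and each color, record one of four cases: $v$ lies in no interval of this color, or it
lies in such an interval $J_u$ and precedes, equals, or follows $u$ on $P$. Vertices with
equal records form a class. This gives at most $K$ classes in total.

Suppose that remaining inner vertices $p,q$ violate the second inequality
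in~\eqref{eq:regular}. By~\eqref{eq:max}, some $u\in P(p,q)\cup\{p,q\}$ has
$\theta(q)-\theta(p)\le La_u$. Then $p$ and $q$ both lie in $J_u$, in different positions
relative to $u$. So they belong to different classes.\qed
\end{proof}

\paragraph{Sweeping a regular path.} Fix a regular path $P$. For $W\subseteq V$, the
\emph{strands} of $W$ are the components of $P[W]$, and $\ell(W)$ is their total cost. A
vertex is \emph{loose} in $W$ if its strand contains vertices of its class both before and
after it. Let $b(W)$ be the weight of the loose vertices. If $p$ and $q$ are the first and
last vertex of a class on a strand, then the loose vertices of this class on this strand
weigh at most $\theta(q)-\theta(p)\le L\,c(p,q)$. Hence
\begin{equation}\label{eq:loose}
 b(W)\le KL\,\ell(W).
\end{equation}
We call $W$ \emph{settled} if $b(W)\le\ell(W)/\Lambda$. Let $\gamma=1/(8KL\Lambda)$. The
next lemma shows that, in a set that is not settled, cuts with few edges account for a
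fraction $\gamma$ of the cost. It is essential that $\gamma$ does not depend on the number
of strands.

\begin{lemma}\label{lem:sweep}
Suppose that $W$ is not settled and has at most $h$ strands. Then there is a set $I$ of at
most $h$ vertices with the following property. Let $B_r$ be the union of the balls of
radius $r$ around $I$, and call $r\ge0$ \emph{light} if at most $h/\gamma$ edges of $P[W]$
lie in $\delta(B_r)$. Then the edges of $P[W]$ that lie in $\delta(B_r)$ for some light $r$
cost at least $\gamma\,\ell(W)$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(W)$, and fix a class whose loose vertices weigh more than
$\ell/(K\Lambda)$. For each strand $j$ that meets this class, let $p_j$ and $q_j$ be its
first and last vertex in the class, and put $d_j=\theta(q_j)-\theta(p_j)$. Ignore the
strands with $d_j=0$. The intervals $[\theta(p_j),\theta(q_j))$ are disjoint, and their
total length exceeds $\ell/(K\Lambda)$.

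Consider the doubled intervals $D_j=[\theta(p_j),\theta(q_j)+d_j)$. Take a minimal
subfamily with the same union and sort it by left ends. Its members in odd positions are
pairwise disjoint, and so are those in even positions. One of these two families has at
least half the measure of the union. Its index set $J$ therefore satisfies
$\sum_{j\in J}d_j\ge\ell/(4K\Lambda)$. Let $I=\{p_j:j\in J\}$.

For $i,j\in J$, the point $\theta(p_i)$ is not in the interior of $D_j$, whose midpoint is
$\theta(q_j)$. Thus $|\theta(q_j)-\theta(p_i)|\ge d_j$, and~\eqref{eq:regular} gives
$c(p_i,q_j)\ge d_j/L$. So for $0\le r<d_j/L$, the set $B_r$ contains $p_j$ but not $q_j$,
and strand $j$ has an edge in $\delta(B_r)$. Let $\nu(r)$ be the number of edges of $P[W]$
in $\delta(B_r)$. As $|J|\le h$,
\[
 \int_0^\infty\min\{\nu(r),h\}\,dr\;\ge\;\sum_{j\in J}\frac{d_j}L\;\ge\;2\gamma\ell .
\]
By the triangle inequality, an edge $f$ lies in $\delta(B_r)$ for a set of radii of measure
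at most $c(f)$. Hence $\int_0^\infty\nu(r)\,dr\le\ell$. The radii that are not light thus
have measure at most $\gamma\ell/h$, and they contribute at most $\gamma\ell$ to the
displayed integral. So the integral of $\nu$ over the light radii is at least $\gamma\ell$.
Each edge contributes at most its cost to this integral, which proves the lemma.\qed
\end{proof}

\begin{lemma}\label{lem:thin}
There is an integer $H$, depending only on $\Lambda$, such that every regular path $P$ has
an $H$-thin shortcut that omits weight at most $2c(P)/\Lambda$.
\end{lemma}

\begin{proof}
We refine a chain in rounds, starting from $\{\emptyset,V\}$. Its \emph{cells} are the
differences $W=S'\setminus S$ of consecutive members $S\subset S'$. Let $h_0=1$ and
$h_{i+1}=2h_i+(h_i+1)/\gamma$. We maintain that, after $i$ rounds, every member belongs to
$\Sc_{h_i}$ and has at most $h_i$ edges of $P$ in its cut. At most $2h_i$ edges of $P$ then
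leave a cell, so a cell has at most $h_i+1$ strands.

In round $i+1$, apply Lemma~\ref{lem:sweep} with $h=h_i+1$ to every cell $W=S'\setminus S$
that is not settled, and insert the sets $S\cup(S'\cap B_r)$ for all light $r$. Such a set
is formed from at most $2h_i+h$ balls. An edge in its cut lies in
$\delta(S)\cup\delta(S')$, or it lies inside $W$ and in $\delta(B_r)$. So the invariant is
preserved. The edges counted in Lemma~\ref{lem:sweep} no longer lie inside a cell, and
settled cells do not change. Hence, after $i$ rounds, the sum of $\ell(W)$ over the cells
that are not settled is at most $(1-\gamma)^ic(P)$.

Stop after the first round $i$ with $KL(1-\gamma)^i\le1/\Lambda$, and omit the loose
vertices of all cells. In the settled cells they weigh at most $c(P)/\Lambda$ in total.
By~\eqref{eq:loose}, the same bound holds for the other cells. The ends of a strand are not
loose, so the ends of $P$ and the edges between different cells are unchanged. Each strand
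keeps at most $2K$ vertices, and each member of the chain meets the shortcut in at most
$h_i+1$ subpaths. Thus the shortcut is $H$-thin for $H=2K(h_i+1)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:decomp}]
Apply Lemma~\ref{lem:cut} to $P$, and then Lemmas~\ref{lem:classes} and~\ref{lem:thin} to
each $P_j$. The shortcut of $P_0$ is the trunk. For $j\ge1$, the shortcut of $P_j$ and the
edge $f_j$ form a loop. Since $a(P^\circ)\le c(P)$ by Lemma~\ref{lem:weight}, the total cost
is at most $c(P)+2\sum_jc(f_j)\le(1+2/\Lambda)c(P)$.

Every $v\in P^\circ$ is an inner vertex of exactly one $P_j$. It is covered unless it is
omitted from $P_j$ or is the oldest vertex of the resulting loop. Lemma~\ref{lem:classes}
omits weight at most $c(P)/\Lambda$ in total. Lemma~\ref{lem:thin} omits at most
$\frac2\Lambda\sum_jc(P_j)\le4c(P)/\Lambda$. The oldest vertices account for at most
$\sum_{j\ge1}\amax(P_j^\circ)\le c(P)/\Lambda$. The sum is $6c(P)/\Lambda\le\eta\,c(P)$.\qed
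\end{proof}

\section{Multi-Path TSP}\label{sec:mp}

We first show how to optimize over thin paths. The chain ensures that no vertex is counted
twice.

\begin{lemma}\label{lem:dp}
Fix $H$. Given distinct $p,q\in V$, sets $X\subseteq Z\subseteq V$ and
$\pi\in\mathbb Q^V$, we can minimize $c(P)-\pi(V(P))$ in polynomial time over all $H$-thin
$p$--$q$ paths $P$ with $X\subseteq V(P)\subseteq Z$, or decide that there is none.
\end{lemma}

\begin{proof}
The \emph{profile} of a family of vertex-disjoint paths is the set of their end pairs
$\{u,v\}$, where $u=v$ for a path with one vertex. We build an acyclic digraph. Its nodes
are the pairs $(S,D)$, where $S\in\Sc_H$ and $D$ is a profile of at most $H$ paths in $S$.
Let $G_D$ be the graph on the vertices occurring in $D$, with an edge $uv$ for every
$\{u,v\}\in D$ with $u\ne v$.

For $S\subsetneq S'$, there is an arc from $(S,D)$ to $(S',D')$ of length $c(F)-\pi(Y)$ for
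every choice of
\begin{itemize}
\item a set $Y$ of at most $H$ vertices with
 $X\cap(S'\setminus S)\subseteq Y\subseteq Z\cap(S'\setminus S)$, and
\item a set $F$ of edges on $V(G_D)\cup Y$, each with an end in $Y$, such that adding $Y$
 and $F$ to $G_D$ gives vertex-disjoint paths with profile $D'$.
\end{itemize}
The last condition remains true if $G_D$ is replaced by any family of disjoint paths in $S$
with profile $D$. By induction, the sets $Y$ and $F$ along a directed path from
$(\emptyset,\emptyset)$ to $(V,\{\{p,q\}\})$ form an $H$-thin $p$--$q$ path $P$ with
$X\subseteq V(P)\subseteq Z$, and the directed path has length $c(P)-\pi(V(P))$.
Conversely, every such $P$ arises in this way from its chain and the profiles of the graphs
$P[S_j]$. The digraph has polynomial size, so a shortest-path computation proves the
lemma.\qed
\end{proof}

\paragraph{The thin relaxation.} Fix a rational $\tau\in(0,1]$, let $\eta=\eps/3$, and take
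$H$ from Theorem~\ref{thm:decomp}. Let $\Qc_i$ be the set of $H$-thin trunks for pair $i$.
With $R$ ranging over all $H$-thin trunks and loops, consider the linear program
\begin{equation}\label{eq:lp}
 \begin{aligned}
 \min\quad&\tau\sum_Rc(R)\,x_R+2\sum_{v\in N}a_v\sigma_v\\
 \text{s.t.}\quad&\sum_{R\in\Qc_i}x_R=1\ \ (i\in[k]),\qquad
 \sigma_v+\sum_{R\text{ covers }v}x_R\ge1\ \ (v\in N),\qquad x,\sigma\ge0 .
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:lp}
The value of~\eqref{eq:lp} is at most $(\tau+\eps)\,\optp$. An optimal solution with
polynomial support can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $z$ be optimal for the path relaxation, and apply Theorem~\ref{thm:decomp} to every
path $P$. Add $z_P$ to $x_R$ for the trunk and each loop $R$ obtained from $P$, and add
$z_P$ to $\sigma_v$ for each $v\in P^\circ$ that they do not cover. This gives a feasible
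solution of value at most $(\tau(1+\eta)+2\eta)\,\optp\le(\tau+\eps)\,\optp$.

The dual maximizes $\sum_i\alpha_i+\pi(N)$ subject to $0\le\pi_v\le2a_v$ for $v\in V$,
\begin{align*}
 \alpha_i+\pi(V(R))&\le\tau\,c(R)&&\text{for }R\in\Qc_i,\\
 \pi(V(R))-\pi_u&\le\tau\,c(R)&&\text{for every $H$-thin loop $R$ with oldest vertex $u$.}
\end{align*}
Lemma~\ref{lem:dp}, applied to $\pi/\tau$, separates both families. For loops, we try all
choices of $u$ and of the ends $p,q$ of the path, and we take $X=\{u\}$ and the set $Z$ of
vertices that are not older than $u$. The ellipsoid method~\cite{GLS} therefore solves the
dual using polynomially many constraints. Restricting~\eqref{eq:lp} to the corresponding
variables and $\sigma$ preserves its value.\qed
\end{proof}

\begin{lemma}\label{lem:round}
For fixed $\eps>0$ and rational $\tau\in(0,1]$, we can compute in deterministic polynomial
time a solution of cost at most
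\[
 \bigl(\tau+2e^{-\tau}+\eps\bigr)\,\optp+(1-\tau)\Delta .
\]
\end{lemma}

\begin{proof}
Let $(x,\sigma)$ be the solution from Lemma~\ref{lem:lp}. We may assume that all its
entries are at most $1$. Make the following choices independently. For each pair $i$,
choose the trunk $R\in\Qc_i$ with probability $\tau x_R$, and the edge $s_it_i$ with the
remaining probability $1-\tau$. Choose each loop $R$ with probability $\tau x_R$. Let $C$
be the total cost of the chosen trunks and loops, and let $U\subseteq N$ be the set of
uncovered vertices.

By independence and convexity, a vertex $v\in N$ lies in $U$ with probability at most
$e^{-\tau(1-\sigma_v)}\le e^{-\tau}+\sigma_v$. Hence
\[
 \E[C+2a(U)]\;\le\;\tau\sum_Rc(R)\,x_R+(1-\tau)\Delta+2\sum_{v\in N}a_v\sigma_v
 +2e^{-\tau}a(N).
\]
By Lemmas~\ref{lem:lp} and~\ref{lem:weight}, this is at most the claimed bound.

There are polynomially many choices, each with polynomially many outcomes. After fixing
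some of them, the probability of $v\in U$ is still a product of known rational numbers, so
we can compute the conditional expectation of $C+2a(U)$. We fix the choices one at a time
without increasing it, and then apply Lemma~\ref{lem:completion}.\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:mp} and~\ref{thm:md}]
For Theorem~\ref{thm:mp}, take $\tau=1$. For Ordered TSP, an optimal tour splits into paths
for the pairs $(d_i,d_{i+1})$. Conversely, concatenating and shortcutting such paths gives a
tour in the prescribed order. For multiple depots, $\Delta=0$, and we take $\tau$
sufficiently close to $\ln2$, where $\tau+2e^{-\tau}=1+\ln2$.\qed
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds use instances in which each pair is essentially forced to take one of a
few prescribed routes. We describe these instances here. The two random choices of routes
are in Appendices~\ref{app:gap} and~\ref{app:hard}.

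Let $\ell,r\ge1$ and $m\ge2\ell$ be integers, and put $\lambda=m(\ell+1)+1$ and
$D=m\lambda$. Let $G$ be a graph with unit edge lengths and no cycle shorter than $m$. A
\emph{segment} is an oriented path in $G$ with $\ell$ edges. Each pair $i$ has two new
vertices $s_i,t_i$ and $r$ \emph{routes}. A route is given by a sequence of $m$ segments.
It leads from $s_i$ through these segments to $t_i$, using $m+1$ new unit edges, its
\emph{connectors}. So every route has length $\lambda$. The multigraph $\Gamma$ consists of
$G$, all connectors, and a hub joined to every vertex of $G$ by an edge of length $D$.

Some edges of $G$ are declared \emph{required}. Subdivide each edge of $G$ into $m$ pieces
of length $1/m$. The vertices of the Multi-Path TSP instance are the terminals and the
subdivision points of the required edges, and its metric is the shortest-path distance.

Let $\Gamma_i$ be $\Gamma$ without the connectors of pair $i$. We call pair $i$
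\emph{spread} if its $rm$ segments have pairwise distance greater than $D$ in $\Gamma_i$. A
spread pair remains spread when other pairs are deleted.

\begin{lemma}\label{lem:force}
Suppose that all $k$ pairs are spread. Then there are a choice of one route per pair and a
multiset $F$ of edges of $\Gamma$ such that all degrees in $F$ are even, $F$ contains every
required edge that lies on no chosen route, and
\[
 k\lambda+|F|\;\le\;\frac{1+4\ell/m}{1-1/m}\,\OPT .
\]
\end{lemma}

\begin{proof}
Consider an $s_i$--$t_i$ path, or a cycle through a connector of pair $i$, of length at
most $D$. When it reaches a segment by a connector of pair $i$, it cannot get to another
segment of this pair within $\Gamma_i$. So the next connector of pair $i$ that it uses is
the other connector of the same segment. It therefore uses all connectors of one route, in
order. In particular, $\Gamma$ has no cycle shorter than $m$.

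Expand an optimal solution into walks $W_i$ in the subdivided graph. If $c(W_i)>D$, choose
any route for pair $i$ and add two copies of it to the edge multiset $W_i$. This costs at
most $2c(W_i)/m$. Otherwise, $W_i$ contains an $s_i$--$t_i$ path that uses the connectors
of one route, and we choose this route. Between consecutive connectors, the path joins the
two ends of a segment. If this subpath differs from the segment, their union contains a
cycle, so the subpath has length at least $m-\ell\ge m/2$. In this case we add two copies
of the segment.

The total cost is now at most $(1+4\ell/m)\OPT$, and each enlarged multiset contains its
chosen route. Removing the chosen routes leaves a multiset $F'$ with even degrees. Thus the
multiplicities in $F'$ of the pieces of any one edge have equal parity. On a required edge
that lies on no chosen route, at most one piece is absent from $F'$, because every
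subdivision point was on a walk from a terminal. Let $F$ contain one copy of every edge of
$\Gamma$ with odd multiplicities, and two copies of every other required edge that lies on
no chosen route. Then $F$ has even degrees and $(1-1/m)|F|\le c(F')$.\qed
\end{proof}

\appendix

\section{The integrality gap: proof of Theorem~\ref{thm:gap}}\label{app:gap}

Both appendices use Azuma's inequality (see~\cite{McD}): a martingale with $s$ steps, each
of absolute value at most $b$, ends at least $t$ below its initial value with probability
at most $\exp(-t^2/(2sb^2))$. The constants in $O(\eta)$ are absolute.

Fix a small $\eta>0$, and let $\ell=\lceil1/\eta\rceil$ and $r=\lceil4/\eta^3\rceil$. Let
$m\ge\ell/\eta$ be a sufficiently large constant. Let $G$ be a cubic graph of girth at
least $m$. In this appendix, $n$ denotes its number of vertices, and $n\to\infty$. Take
$k=\lceil(1+\eta)\frac{3n}{2m\ell}\rceil$ pairs, and choose all $krm$ segments
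independently and uniformly. Each segment is thus a non-backtracking random walk from a
uniform vertex.

\paragraph{Most pairs are spread.} The number of segments with an end at a given vertex is
binomial with bounded mean. So with probability $1-o(1)$, all degrees except that of the
hub are at most $\log n$. The segments of pair $i$ are independent of $\Gamma_i$. If
$\Gamma_i$ satisfies the degree bound, its balls of radius $D+2\ell<2D$ around vertices of
$G$ have $(\log n)^{O(1)}$ vertices. Hence each pair is spread with probability $1-o(1)$.
By Markov's inequality, with probability $1-o(1)$ only $o(n)$ pairs are not spread. We
delete these, and $k'$ pairs remain.

\paragraph{The fractional solution.} Before the deletion, the number of segments through a
given edge is binomial with mean at least $(1+\eta)r$. By Chebyshev's inequality, it is
less than $r$ with probability at most $(1+\eta)/(\eta^2r)\le\eta/2$. So with probability
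at least $\frac12$, this happens for at most a fraction $\eta$ of the edges. Declare an
edge required if it lies on at least $r$ routes of the remaining pairs. The segments of a
spread pair are disjoint, so all but $2\eta n$ edges of $G$ are then required. Giving every
route the value $1/r$ shows that
\[
 \optp\le k'\lambda=\bigl(\tfrac32+O(\eta)\bigr)n .
\]

\paragraph{Every choice of routes misses many edges.} Fix one of the $r^k$ choices of a
route index for each of the original pairs. Let $j(v)$ be the number of edges of $G$ at $v$
that lie on no chosen route, and let $Y=\sum_{v\in V(G)}\lceil j(v)/2\rceil$.

A \emph{turn} at $v$ is one of the three pairs of edges of $G$ at $v$. A segment uses a
given turn with probability $(\ell-1)/(3n)$, and it uses at most one turn at $v$. As
$n\to\infty$, the numbers of chosen segments that use the three turns therefore converge to
independent Poisson variables of mean $(1+\eta)\frac{\ell-1}{2\ell}=\frac12\pm O(\eta)$.
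The probability that a chosen segment has an end at $v$ is $O(\eta)$. If none has, then
$j(v)=3$ when no turn is used, and $j(v)=1$ when exactly one turn is used. With
$\xi=e^{-1/2}$, we obtain
\[
 \E[Y]\ge\bigl(2\xi^3+3\xi^2(1-\xi)-O(\eta)\bigr)n
 =\bigl(\tfrac3e-e^{-3/2}-O(\eta)\bigr)n .
\]

The variable $Y$ depends on $km\le3n/\ell$ independent segments, and changing one of them
changes $Y$ by at most $4(\ell+1)$. By Azuma's inequality, $Y\le\E[Y]-\eta n$ has
probability at most $e^{-\beta n}$, where $\beta>0$ depends only on $\eta$. The number of
choices is $r^k\le\exp(3n\ln r/(m\ell))$. So if $m$ is large enough, then with probability
$1-o(1)$ every choice has $Y\ge(\frac3e-e^{-3/2}-O(\eta))n$.

\paragraph{The integral solutions.} Fix an outcome with all the properties above. Take the
routes and the multiset $F$ from Lemma~\ref{lem:force}, and choose arbitrary routes for the
deleted pairs. If all three edges of $G$ at $v$ are required, the degree of $v$ in $F$ is
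even and at least $j(v)$. Hence $|F|\ge Y-O(\eta)n$, and
\[
 \frac{\OPT}{\optp}\;\ge\;(1-O(\eta))\,\frac{k'\lambda+|F|}{k'\lambda}
 \;\ge\;1+\frac2e-\frac23e^{-3/2}-O(\eta).
\]
Letting $\eta\to0$ proves the theorem.\qed

\section{Hardness: proof of Theorem~\ref{thm:hard}}\label{app:hard}

We use the instances of maximum coverage that Feige constructs in the proof
of~\cite[Theorem~5.3]{Feige}. For every $\eta>0$, that construction gives constants $m,r,d$
for which the following problem is NP-hard. The input is a universe $X$ and $k$ groups of
$r$ subsets each. All these sets have size $m=|X|/k$, and every element lies in at most $d$
of them. The task is to distinguish two cases:
\begin{description}
\item[Yes:] some choice of one set from each group covers $X$;
\item[No:] any $k$ sets leave at least $(\frac1e-\eta)|X|$ elements uncovered.
\end{description}
(A group consists of the sets for the answers of one prover to one question; we repeat sets
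to give all groups equal size. The parameters are constants because the reduction starts
from 3SAT-5 and uses constantly many provers and repetitions.) Let $\ell=\lceil1/\eta\rceil$.
Replacing every element by equally many copies increases $m$ and preserves $r$ and $d$. So
we may assume that $m\ge\ell/\eta$ and $m\ge16d\ln r/\eta^2$.

\paragraph{The construction.} Let $M=|X|$, and let $n=M|X|$. The graph $G$ is the disjoint
union of $n$ segments, indexed by $X\times[M]$, and all its edges are required. The pairs
are indexed by $[k]\times[M]$. For every set $A$ in every group and every $x\in A$, choose
an independent uniform permutation $\pi_{A,x}$ of $[M]$. For each set $A$ in group $i$,
pair $(i,j)$ has a route through the segments $(x,\pi_{A,x}(j))$, $x\in A$, in any fixed
order.

The bipartite multigraph that joins each pair to its segments has bounded degree. A pair
that is not spread lies on a cycle of length at most $2D+2$ in this multigraph. Exploring
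the neighborhood of a pair up to this distance reveals $O(1)$ values of the permutations or
their inverses, and each leads to an already seen vertex with probability $O(1/M)$. So with
probability $1-o(1)$, only $o(n)$ pairs are not spread. We delete them. Any choice of
routes for the remaining pairs has total length $(1\pm O(\eta))\ell n$.

\paragraph{Yes instances.} Let each remaining pair $(i,j)$ take the route of the set chosen
from group $i$. Only $o(n)$ segments are missed, and each can be visited through the hub at
constant cost. Hence $\OPT\le(1+O(\eta))\ell n$.

\paragraph{No instances.} Fix a choice of one set for each of the original pairs. For a set
$A$ in group $i$, let $p_A$ be the fraction of the pairs $(i,j)$ that choose $A$. As the
permutations are independent, a segment with first index $x$ is missed with probability
\[
 \prod_{A\ni x}(1-p_A)\;\ge\;\prod_{i=1}^k\Bigl(1-\sum_{A\ni x\text{ in group }i}p_A\Bigr).
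\]
The right-hand side is the probability that $x$ is uncovered when each group independently
picks one set according to $p$. So the expected number of missed segments is at least
$(\frac1e-\eta)n$.

Reveal the at most $dn$ values of the permutations one at a time. Exchanging two values of
one permutation changes the number of missed segments by at most $2$, so the steps of the
resulting martingale are bounded by $2$. Hence fewer than $(\frac1e-2\eta)n$ segments are
missed with probability at most $\exp(-\eta^2n/(8d))$. The number of choices is
$r^{kM}\le\exp(\eta^2n/(16d))$. So with probability $1-o(1)$, every choice misses at least
$(\frac1e-2\eta)n$ segments, and deleting pairs only increases this number.
Lemma~\ref{lem:force} now gives $\OPT\ge(1+\frac1e-O(\eta))\ell n$.

The construction takes randomized polynomial time. For small enough $\eta$, an algorithm
with a constant ratio below $1+\frac1e$ thus distinguishes the two cases with probability
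$1-o(1)$.\qed

\end{document}
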